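\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cst}{\ifmmode\mathrm{C}^*\else{$\mathrm{C}^*$}\fi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hG}{{\widehat{\GG}}}
\newcommand{\hH}{{\widehat{\HH}}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
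\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\vN}{vN}

\begin{document}

\title{A short proof of the comparison theorem for closed quantum subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daws, Kasprzak, Skalski and So{\l}tan proved that a quantum subgroup which is closed
in the sense of Vaes is closed in the sense of Woronowicz, and that the converse holds
for classical groups, their duals, compact subgroups and subgroups of discrete quantum
groups. We give a shorter proof of this theorem and of the accompanying
characterizations of the two notions. All four converses are derived from one
criterion: a Woronowicz-closed subgroup is Vaes-closed as soon as a single non-zero
coefficient of its bicharacter lies in the Fourier algebra of the subgroup. The
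criterion comes from applying an elementary lemma to each of the two pentagonal
equations. The Herz restriction theorem is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

A closed subgroup $H$ of a locally compact group $G$ can be recognized in two ways on
the level of operator algebras. Restriction of functions maps $\C_0(G)$ onto
$\C_0(H)$, and the translations by elements of $H$ generate a copy of $\vN(H)$ inside
$\vN(G)$. The first fact is elementary, while the second is a form of the Herz
restriction theorem (\cite{herz}). Each has led to a definition for quantum groups.
The first was used in the compact case by Podle\'s (\cite{podles}) and lies behind a
general definition proposed by Woronowicz. The second was adopted by Vaes and
Vainerman (\cite{Vaes,VV}).

The two definitions were compared by Daws, Kasprzak, Skalski and So{\l}tan in
\cite{DKSS}. Their main result is that the condition of Vaes implies that of
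Woronowicz, and that the two agree in the commutative, cocommutative, compact and
discrete cases. It rests on a description of the first condition by quasi-equivalence
and Fourier algebras, and of the second by surjectivity on universal \cst-algebras.
The former description is obtained there by an approximation argument involving the
antipode. Each special case then requires its own tools. For groups these are the Herz
theorem or Kehlet's cross-sections (\cite{kehlet}). For group duals they are a result
of Ilie and Stokke (\cite{is}), which in turn depends on \cite{bls}. The remaining
cases use Pedersen ideals and Runde's characterization of discreteness (\cite{runde}).

In this paper we prove the comparison theorem (Theorem \ref{main}) and both
descriptions without any of these tools. Let $V$ be the bicharacter of a homomorphism
from $\HH$ to $\GG$, let $\cF_V$ be its space of coefficients, and let $\cA_\HH$ be the
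Fourier algebra of $\HH$. The condition of Vaes says that $\cF_V=\cA_\HH$, and that of
Woronowicz says that the norm closure of $\cF_V$ is $\C_0(\HH)$. Our main observation
is that, under the second condition, the spaces $\cF_V$ and $\cA_\HH$ either coincide
or intersect trivially (Theorem \ref{crit}). In each special case it therefore suffices
to exhibit one non-zero common element. Only for group duals does this take more than a
few lines, and there a direct estimate with Haar measure is enough.

The closest earlier result known to us is due to Kasprzak, Khosravi and So{\l}tan
(\cite[Section 6]{KKS}): a Woronowicz-closed subgroup whose action on $L^\infty(\GG)$
is integrable is Vaes-closed. Their proof uses the canonical implementation of the
action, whereas no weights appear in the statement or the proof of our criterion. The
idea of passing from one good element to a dense set through a subinvariant projection
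is borrowed from integrability arguments, see \cite[Lemma 6.4]{KV} and
\cite[Proposition 3.2]{KKS}. The description of coefficient spaces by central
projections is classical (for groups see \cite{arsac}). The method of \cite{DKSS} for
the discrete case was later extended to quantum doubles in
\cite[Proposition 3.5]{kitamura}. We do not decide whether the two definitions are
equivalent in general.

The rest of this section lists the general facts which we take from the literature.
No result of \cite{DKSS} is used. Section \ref{Reps} treats coefficient spaces and
contains the key lemma. In Section \ref{Subgroups} we state the comparison theorem,
characterize the two definitions and prove the criterion. Sections \ref{commut},
\ref{cocommut} and \ref{cptdiscr} apply it to the special cases.

\subsection{\cst-algebras and their representations}\label{cstar}

We write $[S]$ for the norm closed linear span of a set $S$, $\tens$ for the minimal
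tensor product of \cst-algebras, $\sigma$ for the flip, and $\omega_\xi$ for the vector
functional of $\xi$. The set of non-degenerate $*$-homomorphisms $\sA\to\M(\sB)$ is
$\Mor(\sA,\sB)$, and its elements are tacitly extended to $\M(\sA)$. Representations of
\cst-algebras and \cst-algebras of operators are non-degenerate. Following
\cite[Definition 4.1]{gen}, an element $T\in\M(\sC\tens\sA)$ \emph{generates} $\sA$ if
for every representation $\kappa$ of $\sA$ on a Hilbert space $\sH$ and every
\cst-algebra $\sE\subset\B(\sH)$, the relation $(\id\tens\kappa)(T)\in\M(\sC\tens\sE)$
forces $\kappa\in\Mor(\sA,\sE)$.

A representation $\varphi$ of $\sB$ on $\sH$ extends to a normal surjection
$\bar\varphi\colon\sB^{**}\to\varphi(\sB)''$. Its kernel is $(1-z)\sB^{**}$ for a central
projection $z$, called the \emph{support} of $\varphi$, and
\begin{equation}\label{support}
\bigl\{\omega\circ\varphi\;\big|\;\omega\in\B(\sH)_*\bigr\}=z\sB^*
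\end{equation}
(\cite[Section III.2]{Tak}). In particular this space of functionals is norm closed.

\subsection{Locally compact quantum groups}

We work with the quantum groups of \cite{KV} in the conventions of \cite{SW,MRW}. The
algebras $\C_0(\GG)\subset L^\infty(\GG)$ and $\C_0(\hG)\subset L^\infty(\hG)$ act on
$L^2(\GG)$. The multiplicative unitary $\ww^\GG\in\M(\C_0(\hG)\tens\C_0(\GG))$
implements the comultiplications:
\[
\Delta_\GG(x)=\ww^\GG(x\tens1)(\ww^\GG)^*,\qquad
\Delta_\hG(y)=\sigma\bigl((\ww^\GG)^*(1\tens y)\ww^\GG\bigr).
\]
The \emph{Fourier algebra}
$\cA_\GG=\{(\omega\tens\id)(\ww^\GG)\mid\omega\in L^\infty(\hG)_*\}$ is a norm dense
subspace of $\C_0(\GG)$, and likewise the slices $(\id\tens\omega)(\ww^\GG)$ form a dense
subspace of $\C_0(\hG)$. We call $\GG$ \emph{compact} if $\C_0(\GG)$ is unital and
\emph{discrete} if $\hG$ is compact. Invariant elements are constant: if
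$y\in L^\infty(\hG)$ and $\Delta_\hG(y)=y\tens1$, then $y\in\CC1$
(\cite[Section 2]{MRW}). We use this fact in the following form.

\begin{lemma}\label{trivial}
Let $p\in L^\infty(\hG)$ be a projection such that $px(1-p)=0$ for all $x$ in a
weak$^*$-dense subset of $L^\infty(\GG)$. Then $p=0$ or $p=1$.
\end{lemma}

\begin{proof}
The equality extends to all $x\in L^\infty(\GG)$. Taking adjoints we see that $p$
commutes with $L^\infty(\GG)$. Hence $1\tens p$ commutes with $\ww^\GG$, and
$\Delta_\hG(p)=p\tens1$.
\end{proof}

The universal theory (\cite{Kus}, \cite[Section 5]{SW}, \cite[Section 4]{MRW}) provides a
\cst-algebra $\C_0^\uu(\GG)$ with comultiplication $\Delta_\GG^\uu$, a surjection
$\Lambda_\GG\colon\C_0^\uu(\GG)\to\C_0(\GG)$ intertwining the comultiplications, and a
unitary $\WW^\GG\in\M(\C_0^\uu(\hG)\tens\C_0^\uu(\GG))$ with
$(\Lambda_\hG\tens\Lambda_\GG)(\WW^\GG)=\ww^\GG$. For normal $\omega$ the slices
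\begin{equation}\label{dense}
(\omega\circ\Lambda_\hG\tens\id)(\WW^\GG)\qquad\text{and}\qquad
(\id\tens\omega\circ\Lambda_\GG)(\WW^\GG)
\end{equation}
form dense subspaces of $\C_0^\uu(\GG)$ and $\C_0^\uu(\hG)$ respectively. We also have
the cancellation law
\begin{equation}\label{cancel}
\bigl[\Delta^\uu_\GG(\C_0^\uu(\GG))\,(\C_0^\uu(\GG)\tens1)\bigr]
=\C_0^\uu(\GG)\tens\C_0^\uu(\GG).
\end{equation}
Finally, conjugation of $x\tens1$ by $(\Lambda_\hG\tens\id)(\WW^\GG)$ defines a morphism
$\delta_\GG\in\Mor(\C_0(\GG),\C_0(\GG)\tens\C_0^\uu(\GG))$ with
\begin{equation}\label{delta}
\delta_\GG\circ\Lambda_\GG=(\Lambda_\GG\tens\id)\circ\Delta_\GG^\uu.
\end{equation}

\subsection{Homomorphisms}

A \emph{homomorphism from $\HH$ to $\GG$} is a morphism
$\pi\in\Mor(\C_0^\uu(\GG),\C_0^\uu(\HH))$ intertwining the comultiplications. The
following facts are proved in \cite{MRW}. There is a unique dual homomorphism
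$\hh\pi\in\Mor(\C_0^\uu(\hH),\C_0^\uu(\hG))$ such that
$(\id\tens\pi)(\WW^\GG)=(\hh\pi\tens\id)(\WW^\HH)$. The \emph{bicharacter} of $\pi$ is the
unitary
\begin{equation}\label{V}
V=(\Lambda_\hG\tens\Lambda_\HH\circ\pi)(\WW^\GG)
=(\Lambda_\hG\circ\hh\pi\tens\Lambda_\HH)(\WW^\HH)\in\M(\C_0(\hG)\tens\C_0(\HH)).
\end{equation}
It satisfies the two pentagonal equations
\begin{equation}\label{pent}
(\ww^\GG_{12})^*V_{23}\ww^\GG_{12}=V_{13}V_{23},\qquad
V_{12}^*\ww^\HH_{23}V_{12}=V_{13}\ww^\HH_{23},
\end{equation}
which are restatements of $(\Delta_\hG\tens\id)(V)=V_{23}V_{13}$ and
$(\id\tens\Delta_\HH)(V)=V_{12}V_{13}$. Conversely, every unitary on
$L^2(\GG)\tens L^2(\HH)$ satisfying \eqref{pent} is the bicharacter of a unique
homomorphism. The right action of $\HH$ on $\C_0(\GG)$ is $\rho(x)=V(x\tens1)V^*$, and
\eqref{delta} gives
\begin{equation}\label{rho}
\rho\circ\Lambda_\GG=(\Lambda_\GG\tens\Lambda_\HH\circ\pi)\circ\Delta^\uu_\GG.
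\end{equation}

\section{Representations and their coefficients}\label{Reps}

Fix a locally compact quantum group $\HH$ and put $\sB=\C_0^\uu(\hH)$. A
\emph{representation} of $\HH$ on $\sH_U$ is a unitary
$U\in\M(\mathcal{K}(\sH_U)\tens\C_0(\HH))$ with $(\id\tens\Delta_\HH)(U)=U_{12}U_{13}$. By
the universal property, $U=(\varphi_U\tens\Lambda_\HH)(\WW^\HH)$ for a unique
representation $\varphi_U$ of $\sB$. Let $z_U$ be the support of $\varphi_U$, let
$\sM_U=\varphi_U(\sB)''$, and let
\[
\cF_U=\bigl\{(\omega\tens\id)(U)\;\big|\;\omega\in\B(\sH_U)_*\bigr\}\subset\M(\C_0(\HH))
\]
be the space of \emph{coefficients} of $U$. For instance
$\varphi_{\ww^\HH}=\Lambda_\hH$, $\sM_{\ww^\HH}=L^\infty(\hH)$ and $\cF_{\ww^\HH}=\cA_\HH$.
The transform
\begin{equation}\label{transform}
\sB^*\ni\mu\longmapsto(\mu\tens\Lambda_\HH)(\WW^\HH)
\end{equation}
is injective by the density of the slices \eqref{dense}. It sends
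$\omega\circ\varphi_U$ to $(\omega\tens\id)(U)$, so by \eqref{support} it identifies
$z_U\sB^*$ with $\cF_U$. This already yields \cite[Theorem 2.2]{DKSS}.

\begin{proposition}\label{QE}
For representations $U$ and $Y$ of $\HH$ the following are equivalent:
\begin{enumerate}
\item $\cF_U=\cF_Y$;
\item there is a normal $*$-isomorphism $\gamma\colon\sM_Y\to\sM_U$ with
$\gamma\circ\varphi_Y=\varphi_U$, that is, with $(\gamma\tens\id)(Y)=U$;
\item $U$ and $Y$ are \emph{quasi-equivalent}: for some non-zero Hilbert space $\sH$
their amplifications to $\sH\tens\sH_U$ and $\sH\tens\sH_Y$ are unitarily equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (1) means that $z_U=z_Y$. Condition (2) means that $\bar\varphi_U$ and
$\bar\varphi_Y$ have the same kernel, which is the same thing. Amplification does not
change the coefficients, so (3) implies (1). Lastly (2) implies (3), because any
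isomorphism of von Neumann algebras is unitarily implemented after a suitable
amplification (\cite[Theorem III.2.2.8]{bl}).
\end{proof}

To measure how far $\cF_U$ is from being contained in $\cF_Y$, consider the projection
\[
p_{U,Y}=\bar\varphi_U(1-z_Y)\in\sM_U.
\]
It is $0$ when $z_U\leq z_Y$ and $1$ when $z_Uz_Y=0$, and in no other cases. Thus
\begin{equation}\label{01}
p_{U,Y}=0\iff\cF_U\subset\cF_Y,\qquad\qquad p_{U,Y}=1\iff\cF_U\cap\cF_Y=\{0\}.
\end{equation}
A positive functional $\mu$ belongs to $z_Y\sB^*$ exactly when $\mu(1-z_Y)=0$. Hence for
positive $\omega\in\B(\sH_U)_*$
\begin{equation}\label{test}
(\omega\tens\id)(U)\in\cF_Y\iff\omega(p_{U,Y})=0.
\end{equation}

\begin{lemma}\label{key}
Let $U,Y,Z$ be representations of $\HH$ and let $X$ be a unitary on $\sH_Z\tens\sH_U$
such that $X_{12}^*U_{23}X_{12}=Z_{13}U_{23}$. Then
\begin{enumerate}
\item $\cF_Z\cF_U\subset\cF_U$;
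\item if $\cF_Z\cF_Y\subset\cF_Y$, then $p=p_{U,Y}$ satisfies
$p\,(\omega\tens\id)(X)\,(1-p)=0$ for all $\omega\in\B(\sH_Z)_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For normal functionals $\omega_1$ on $\B(\sH_Z)$ and $\omega_2$ on $\B(\sH_U)$ put
$\omega_3(y)=(\omega_1\tens\omega_2)(X^*(1\tens y)X)$. Slicing the assumed identity gives
\[
(\omega_3\tens\id)(U)=(\omega_1\tens\id)(Z)\,(\omega_2\tens\id)(U),
\]
which proves (1). For (2) take $\omega_1=\omega_\eta$ and $\omega_2=\omega_\xi$, where
$\eta$ is arbitrary and $p\xi=0$. By \eqref{test} the right hand side belongs to
$\cF_Z\cF_Y\subset\cF_Y$. As $\omega_3$ is positive, \eqref{test} now shows that
\[
0=\omega_3(p)=\|(1\tens p)X(\eta\tens\xi)\|^2.
\]
Therefore $(1\tens p)X(1\tens(1-p))=0$, and it remains to slice the first leg.
\end{proof}

\section{Closed quantum subgroups}\label{Subgroups}

From now on $\pi$ is a homomorphism from $\HH$ to $\GG$ with bicharacter $V$. We regard
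$V$ as a representation of $\HH$ on $L^2(\GG)$. By \eqref{V} we have
$\varphi_V=\Lambda_\hG\circ\hh\pi$, so that $\sM_V\subset L^\infty(\hG)$. Both definitions
below refer to the given homomorphism.

\begin{definition}[\cite{Vaes}]\label{defV}
$\HH$ is \emph{Vaes-closed} in $\GG$ if $\Lambda_\hG\circ\hh\pi=\gamma\circ\Lambda_\hH$
for some normal injective $*$-homomorphism $\gamma\colon L^\infty(\hH)\to L^\infty(\hG)$.
\end{definition}

\begin{definition}[Woronowicz, see \cite{DKSS}]
$\HH$ is \emph{Woronowicz-closed} in $\GG$ if $V$ generates $\C_0(\HH)$.
\end{definition}

The comparison theorem collects \cite[Theorems 3.5, 4.2, 5.1, 6.1 and 6.2]{DKSS}.

\begin{theorem}\label{main}
If $\HH$ is Vaes-closed in $\GG$, then it is Woronowicz-closed in $\GG$. The converse
holds in each of the following cases:
\begin{enumerate}
\item $\GG$ is a locally compact group;
\item $\GG$ is the dual of a locally compact group;
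\item $\HH$ or $\GG$ is compact;
\item $\GG$ is discrete.
\end{enumerate}
\end{theorem}

The first assertion is proved in this section. The four converses, with a description
of the subgroups which occur, are Theorems \ref{cl}, \ref{cc}, \ref{cpt} and \ref{discr}.
We begin with the reformulations found in \cite[Theorems 3.3, 3.4, 3.6 and 3.7]{DKSS}.

\begin{theorem}\label{Vequiv}
The following are equivalent:
\begin{enumerate}
\item $\HH$ is Vaes-closed in $\GG$;
\item $V$ is quasi-equivalent to $\ww^\HH$;
\item $\cF_V=\cA_\HH$;
\item the map $\hh\pi^*\colon\C_0^\uu(\hG)^*\to\C_0^\uu(\hH)^*$ sends $L^\infty(\hG)_*$
onto a norm dense subspace of $L^\infty(\hH)_*$.
\end{enumerate}
In this case $\hh\pi^*$ restricts to the pre-adjoint of $\gamma$, which is surjective.
Moreover, as $\pi$ varies, the maps $\gamma$ arising in Definition \ref{defV} are exactly
the normal injective $*$-homomorphisms $L^\infty(\hH)\to L^\infty(\hG)$ which intertwine
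the comultiplications.
\end{theorem}

\begin{proof}
A map $\gamma$ as in Definition \ref{defV} is the same as a normal isomorphism
$\sM_{\ww^\HH}\to\sM_V$ carrying $\varphi_{\ww^\HH}$ to $\varphi_V$. So (1), (2) and (3)
are equivalent by Proposition \ref{QE}. Next,
$\hh\pi^*(\omega\circ\Lambda_\hG)=\omega\circ\varphi_V$, so the image of
$L^\infty(\hG)_*$ is the \emph{closed} subspace $z_V\sB^*$. Hence (4) is equivalent to
(3), and when (1) holds the same formula identifies the restriction of $\hh\pi^*$ with
$\gamma_*$.

A map $\gamma$ from Definition \ref{defV} intertwines the comultiplications, since it is
normal and $\hh\pi$, $\Lambda_\hG$, $\Lambda_\hH$ intertwine them. Conversely, let
$\gamma$ be normal, injective and intertwining, and put $e=\gamma(1)$. Then
$(\ww^\GG)^*(1\tens e)\ww^\GG=e\tens e\leq1\tens e$. This gives $e\cA_\GG(1-e)=0$, so
$e=1$ by Lemma \ref{trivial}. The unitary $(\gamma\tens\id)(\ww^\HH)$ satisfies the two
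coproduct identities following \eqref{pent}, because $\ww^\HH$ does. It is therefore the
bicharacter of a homomorphism, for which $\gamma$ is as in Definition \ref{defV}.
\end{proof}

Since $\pi\bigl((\mu\tens\id)(\WW^\GG)\bigr)=(\hh\pi^*(\mu)\tens\id)(\WW^\HH)$, condition
(4) can also be read as a statement about $\pi$ itself: it maps the universal copy of the
Fourier algebra of $\GG$ densely into, and then onto, that of $\HH$.

\begin{theorem}\label{Wequiv}
The following are equivalent:
\begin{enumerate}
\item $\HH$ is Woronowicz-closed in $\GG$;
\item $[\cF_V]=\C_0(\HH)$;
\item $(\Lambda_\HH\circ\pi)(\C_0^\uu(\GG))=\C_0(\HH)$;
\item $[\rho(\C_0(\GG))(\C_0(\GG)\tens1)]=\C_0(\GG)\tens\C_0(\HH)$;
\item $\pi(\C_0^\uu(\GG))=\C_0^\uu(\HH)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\sA=\C_0^\uu(\GG)$ and $\sD=(\Lambda_\HH\circ\pi)(\sA)$. By \eqref{dense} and
\eqref{V} we have $\sD=[\cF_V]$ and $V\in\M(\C_0(\hG)\tens\sD)$. Thus (2) and (3) both say
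that $\sD=\C_0(\HH)$.

(1)$\Rightarrow$(3). Applying the definition of generation to the identity
representation of $\C_0(\HH)$ and to $\sE=\sD$, we get $[\C_0(\HH)\sD]=\sD$. On the other
hand $[\C_0(\HH)\sD]=\C_0(\HH)$, as $\Lambda_\HH\circ\pi$ is non-degenerate.

(2)$\Rightarrow$(1). This is the argument of \cite[Lemma 1.4]{DKSS}. Suppose that
$T=(\id\tens\kappa)(V)$ lies in $\M(\C_0(\hG)\tens\sE)$. Slicing $T$ gives
$\kappa(\cF_V)\subset\M(\sE)$. Slicing the equality
$T(\C_0(\hG)\tens\sE)=\C_0(\hG)\tens\sE$ gives $[\kappa(\cF_V)\sE]=\sE$. By (2) this means
that $\kappa\in\Mor(\C_0(\HH),\sE)$.

For the other conditions we apply suitable morphisms to the cancellation law
\eqref{cancel}. First take $\Lambda_\GG\tens\Lambda_\HH\circ\pi$. By \eqref{rho} the left
hand side of (4) is always equal to $\C_0(\GG)\tens\sD$, so (4) is equivalent to (3). Next
apply $\Lambda_\HH\circ\pi\tens\pi$ to the law for $\GG$, and $\Lambda_\HH\tens\id$ to the
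law for $\HH$. In view of \eqref{delta} this yields
\[
[\delta_\HH(\sD)(\sD\tens1)]=\sD\tens\pi(\sA),\qquad
[\delta_\HH(\C_0(\HH))(\C_0(\HH)\tens1)]=\C_0(\HH)\tens\C_0^\uu(\HH).
\]
If (3) holds, the left hand sides agree, and slicing the first leg gives (5). Finally
(5) implies (3) because $\Lambda_\HH$ is surjective.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
If $\HH$ is Vaes-closed, then $[\cF_V]=[\cA_\HH]=\C_0(\HH)$.
\end{proof}

We turn to the converse. Part (1) of Lemma \ref{key}, applied to the equations
\eqref{pent}, shows that for any homomorphism
\begin{equation}\label{ideal}
\cF_V\cF_V\subset\cF_V\qquad\text{and}\qquad\cF_V\cA_\HH\subset\cA_\HH.
\end{equation}
Part (2), applied to the same two equations, gives the criterion.

\begin{theorem}\label{crit}
$\HH$ is Vaes-closed in $\GG$ if and only if $\cF_V$ is weak$^*$-dense in $L^\infty(\HH)$
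and $\cF_V\cap\cA_\HH\neq\{0\}$. In particular, a Woronowicz-closed subgroup is
Vaes-closed as soon as $\cF_V\cap\cA_\HH\neq\{0\}$.
\end{theorem}

\begin{proof}
Both conditions hold when $\cF_V=\cA_\HH$. Assume conversely that they hold, and put
\[
p=p_{V,\ww^\HH}\in L^\infty(\hG),\qquad q=p_{\ww^\HH,V}\in L^\infty(\hH).
\]
By \eqref{01} neither projection is $1$. We use Lemma \ref{key}(2) twice with $Z=V$; its
hypotheses are supplied by \eqref{pent} and \eqref{ideal}. The choice
$(U,Y,X)=(V,\ww^\HH,\ww^\GG)$ gives $p\,\cA_\GG(1-p)=0$, and the choice
$(U,Y,X)=(\ww^\HH,V,V)$ gives $q\,\cF_V(1-q)=0$. Lemma \ref{trivial}, for $\GG$ and for
$\HH$, now shows that $p=0$ and $q=0$. By \eqref{01} this means that $\cF_V=\cA_\HH$.

The last statement follows from Theorem \ref{Wequiv}(2).
\end{proof}

\section{Commutative case}\label{commut}

Let $\GG=G$ be a locally compact group, so that $\C_0^\uu(G)=\C_0(G)$. If $\HH$ is
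Woronowicz-closed in $G$, then $\C_0(\HH)$ is commutative by Theorem \ref{Wequiv}(3). We
may therefore assume that $\HH=H$ is a locally compact group too. Then
$\pi(f)=f\circ\theta$ for a continuous homomorphism $\theta\colon H\to G$. The algebras
$\cA_G$ and $\cA_H$ consist of the coefficients of the regular representations, and
$\cF_V=\{u\circ\theta\mid u\in\cA_G\}$. Here and below $\lambda$ denotes the left regular
representation, which is equivalent to the right one, and $|\cdot|$ denotes left Haar
measure.

\begin{theorem}\label{cl}
The following are equivalent:
\begin{enumerate}
\item $H$ is Vaes-closed in $G$;
\item $H$ is Woronowicz-closed in $G$;
\item $\theta$ is a homeomorphism onto a closed subgroup of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\pi$ takes values in $\C_0(H)$ precisely when $\theta$ is proper. By the
Stone--Weierstrass theorem it is then onto precisely when $\theta$ is injective. A
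continuous map of locally compact spaces is proper and injective if and only if it is a
homeomorphism onto a closed set. Hence (2)$\Leftrightarrow$(3), and we already know that
(1)$\Rightarrow$(2).

Assume (2). In any locally compact group, given a compact set $K$ and a compact
neighbourhood $O$ of $e$, the coefficient
$t\mapsto|O|^{-1}\langle1_{KO},\lambda_t1_O\rangle$ has compact support and equals $1$ on
$K$. Choose in this way a compactly supported $u\in\cA_G$ with $u(e)=1$. As $\theta$ is
proper, $u\circ\theta$ has compact support, so some $v\in\cA_H$ equals $1$ on that
support. By \eqref{ideal}, the non-zero element $u\circ\theta=(u\circ\theta)v$ of $\cF_V$
belongs to $\cA_H$. Theorem \ref{crit} gives (1).
\end{proof}

\begin{remark}
For a closed subgroup $H\subset G$, Theorems \ref{cl} and \ref{Vequiv} say that
restriction maps $\cA_G$ onto $\cA_H$. This is the Herz restriction theorem, which was
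not used above.
\end{remark}

\section{Cocommutative case}\label{cocommut}

Now let $\GG=\hh{G}$ for a locally compact group $G$. By Theorem \ref{Wequiv}(3) a
Woronowicz-closed subgroup of $\hh{G}$ is cocommutative, so we may assume that
$\HH=\hh{H}$ for a locally compact group $H$. Then $\hh\pi(f)=f\circ\theta$ for a
continuous homomorphism $\theta\colon G\to H$. The space $\sB^*$ consists of the finite
Radon measures on $H$, and $\hh\pi^*$ is the push-forward $\theta_*$ of measures. The
transform \eqref{transform} is $\mu\mapsto\lambda(\mu)=\int\lambda_t\,d\mu(t)$, up to
unitary equivalence and the substitution $t\mapsto t^{-1}$. This substitution preserves
$L^1(H)$ and $\theta_*L^1(G)$, so we may take
\[
\C_0(\HH)=\cst_r(H),\qquad\cA_\HH=\lambda(L^1(H)),\qquad\cF_V=\lambda(\theta_*L^1(G)).
\]

For full group \cst-algebras the next lemma is due to Ilie and Stokke (\cite{is}), who
extended a theorem of \cite{bkls} on closed subgroups. We prove it directly.

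\begin{lemma}\label{open}
If $\cF_V\subset\cst_r(H)$, then $\theta$ is an open map.
\end{lemma}

\begin{proof}
Let $N$ be a compact symmetric neighbourhood of $e$ in $G$ and put $K=\theta(N)$. It is
enough to show that $|K^2|>0$. Indeed, the continuous function $t\mapsto|tK^2\cap K^2|$ is
then positive near $e$, so $\theta(N^4)=K^4$ is a neighbourhood of $e$ in $H$; and the
sets $N^4$ form a base at $e$ in $G$.

Take a probability density $f$ supported in $N$ and put
$T=\lambda(\theta_*f)\in\cst_r(H)$. Cover $N^2$ by $n$ left translates of $N$. For every
compact neighbourhood $O$ of $e$ in $H$ we then have $|K^2O|\leq n|KO|$. Since
$\theta(s)K^2O\supset KO$ for $s\in N$, the function $T1_{K^2O}$ equals $1$ almost
everywhere on $KO$. Thus the unit vectors $\xi_O=|K^2O|^{-1/2}1_{K^2O}$ satisfy
\begin{equation}\label{lower}
\|T\xi_O\|_2^2\geq\frac{|KO|}{|K^2O|}\geq\frac1n.
\end{equation}

Suppose that $|K^2|=0$, and let $O$ shrink to $e$ inside a fixed compact set. By outer
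regularity $\|\xi_O\|_1=|K^2O|^{1/2}\to0$. For $g\in\C_c(H)$ the functions
$\lambda(g)\xi_O=g*\xi_O$ are supported in a fixed compact set and are bounded by a fixed
multiple of $\|\xi_O\|_1$. Hence $\|\lambda(g)\xi_O\|_2\to0$. As $T$ is a norm limit of
operators $\lambda(g)$, also $\|T\xi_O\|_2\to0$, which contradicts \eqref{lower}.
\end{proof}

\begin{theorem}\label{cc}
The following are equivalent:
\begin{enumerate}
\item $\hh{H}$ is Vaes-closed in $\hh{G}$;
\item $\hh{H}$ is Woronowicz-closed in $\hh{G}$;
\item $\theta$ is open and surjective, that is, it induces a homeomorphism of
$G/\ker\theta$ onto $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
We know that (1)$\Rightarrow$(2).

(2)$\Rightarrow$(3). By Lemma \ref{open}, $\theta$ is open. The non-zero subspace
$L^2(\theta(G))\subset L^2(H)$ is invariant under $\cF_V$, hence under its weak$^*$
closure $\vN(H)$, hence under all $\lambda_t$. This forces $\theta(G)=H$.

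(3)$\Rightarrow$(1). The weak$^*$ closure of $\cF_V$ contains every $\lambda_{\theta(s)}$,
so it is all of $\vN(H)$. Let $f\in L^1(G)$ be a probability density and
$\mu=\theta_*f$. Left translation $L$ satisfies
$\|L_{\theta(s)}\mu-\mu\|\leq\|L_sf-f\|_1$. Since $\theta$ is open, it follows that
$\|L_t\mu-\mu\|\to0$ as $t\to e$ in $H$. Consequently $\mu$ is the norm limit of
$g*\mu\in L^1(H)$, where $g$ runs through probability densities with supports shrinking
to $e$. Thus $\lambda(\mu)$ is a non-zero element of $\cF_V\cap\cA_\HH$, and Theorem
\ref{crit} applies.
\end{proof}

\section{Compact and discrete cases}\label{cptdiscr}

\subsection{Compact subgroups}

\begin{theorem}\label{cpt}
Let $\HH$ be Woronowicz-closed in $\GG$. If $\HH$ or $\GG$ is compact, then $\HH$ is
compact and Vaes-closed in $\GG$.
\end{theorem}

\begin{proof}
If $\GG$ is compact, then so is $\HH$, since $\C_0(\HH)$ is a quotient of the unital
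algebra $\C_0^\uu(\GG)$. For compact $\HH$ the cyclic vector $\Omega$ of the Haar state
satisfies $\ww^\HH(\Omega\tens\xi)=\Omega\tens\xi$ for all $\xi$. Therefore
$1=(\omega_\Omega\tens\id)(\ww^\HH)\in\cA_\HH$. By \eqref{ideal} we get
$\{0\}\neq\cF_V\subset\cA_\HH$, and Theorem \ref{crit} applies.
\end{proof}

\subsection{Subgroups of discrete quantum groups}

\begin{theorem}\label{discr}
Let $\HH$ be Woronowicz-closed in a discrete quantum group $\GG$. Then $\HH$ is
Vaes-closed in $\GG$, and $\HH$ is discrete.
\end{theorem}

\begin{proof}
Let $h\in L^\infty(\hG)_*$ be the Haar state of $\hG$ and put
$a=(h\tens\id)(V)\in\cF_V$. This is the transform \eqref{transform} of the state
$h\circ\varphi_V$, so $a\neq0$. Applying $\omega\tens h\tens\id$ to
$(\Delta_\hG\tens\id)(V)=V_{23}V_{13}$ and using the invariance of $h$, we obtain
\[
a\,(\omega\tens\id)(V)=\omega(1)\,a,\qquad\omega\in L^\infty(\hG)_*.
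\]
As $[\cF_V]=\C_0(\HH)$, it follows that $a\C_0(\HH)\subset\CC a$. Since $\cA_\HH$ is dense
in $\C_0(\HH)$, there is $v\in\cA_\HH$ with $av\neq0$. The element $av$ lies in
$\CC a\subset\cF_V$, and it lies in $\cA_\HH$ by \eqref{ideal}. Hence $\HH$ is Vaes-closed
by Theorem \ref{crit}.

Finally, $\C_0(\HH)a^*\subset\CC a^*$, so a unit vector $\zeta$ in the range of $a^*$ is a
common eigenvector of $\C_0(\HH)$. Then $\omega_\zeta$ is a character, and
$(\id\tens\omega_\zeta)(\ww^\HH)$ is a unitary which belongs to $\C_0(\hH)$. Thus
$\C_0(\hH)$ is unital and $\HH$ is discrete.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{arsac}
G.~Arsac: Sur l'espace de Banach engendr\'e par les coefficients d'une repr\'esentation
unitaire. \emph{Publ.~D\'ep.~Math.~(Lyon)} \textbf{13} (1976), 1--101.

\bibitem{bkls}
M.B.~Bekka, E.~Kaniuth, A.T.~Lau \& G.~Schlichting: Weak$^*$-closedness of subspaces of
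Fourier-Stieltjes algebras and weak$^*$-continuity of the restriction map.
\emph{Trans.~Amer.~Math.~Soc.} \textbf{350} (1998), 2277--2296.

\bibitem{bls}
M.E.B.~Bekka, A.T.~Lau \& G.~Schlichting: On invariant subalgebras of the
Fourier-Stieltjes algebra of a locally compact group. \emph{Math.~Ann.} \textbf{294}
(1992), 513--522.

\bibitem{bl}
B.~Blackadar: \emph{Operator algebras. Theory of $\mathrm{C}^*$-algebras and von Neumann
algebras.} Springer-Verlag 2006.

\bibitem{DKSS}
M.~Daws, P.~Kasprzak, A.~Skalski \& P.M.~So{\l}tan: Closed quantum subgroups of locally
compact quantum groups. \emph{Adv.~Math.} \textbf{231} (2012), 3473--3501,
\texttt{arXiv:1203.5063}.

\bibitem{herz}
C.~Herz: Le rapport entre l'alg\`ebre $A_p$ d'un groupe et d'un sous-groupe.
\emph{C.~R.~Acad.~Sci.~Paris S\'er.~A-B} \textbf{271} (1970), 244--246.

\bibitem{is}
M.~Ilie \& R.~Stokke: Weak$^*$-continuous homomorphisms of Fourier-Stieltjes algebras.
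\emph{Math.~Proc.~Cambridge Philos.~Soc.} \textbf{145} (2008), 107--120.

\bibitem{KKS}
P.~Kasprzak, F.~Khosravi \& P.M.~So{\l}tan: Integrable actions and quantum subgroups.
\texttt{arXiv:1603.06084}.

\bibitem{kehlet}
E.T.~Kehlet: Cross sections for quotient maps of locally compact groups.
\emph{Math.~Scand.} \textbf{55} (1984), 152--160.

\bibitem{kitamura}
K.~Kitamura: Discrete quantum subgroups of complex semisimple quantum groups.
\texttt{arXiv:2303.14656}.

\bibitem{Kus}
J.~Kustermans: Locally compact quantum groups in the universal setting.
\emph{Int.~J.~Math.} \textbf{12} (2001), 289--338.

\bibitem{KV}
J.~Kustermans \& S.~Vaes: Locally compact quantum groups.
\emph{Ann.~Scient.~\'Ec.~Norm.~Sup.} \textbf{33} (2000), 837--934.

\bibitem{MRW}
R.~Meyer, S.~Roy \& S.L.~Woronowicz: Homomorphisms of quantum groups.
\emph{M\"unster J.~Math.} \textbf{5} (2012), 1--24, \texttt{arXiv:1011.4284}.

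\bibitem{podles}
P.~Podle\'s: Symmetries of quantum spaces. Subgroups and quotient spaces of quantum
$\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ groups. \emph{Commun.~Math.~Phys.} \textbf{170}
(1995), 1--20.

\bibitem{runde}
V.~Runde: Characterizations of compact and discrete quantum groups through second duals.
\emph{J.~Operator Theory} \textbf{60} (2008), 415--428.

\bibitem{SW}
P.M.~So{\l}tan \& S.L.~Woronowicz: From multiplicative unitaries to quantum groups II.
\emph{J.~Funct.~Anal.} \textbf{252} (2007), 42--67.

\bibitem{Tak}
M.~Takesaki: \emph{Theory of Operator Algebras I.} Springer-Verlag 1979.

\bibitem{Vaes}
S.~Vaes: A new approach to induction and imprimitivity results. \emph{J.~Funct.~Anal.}
\textbf{229} (2005), 317--374.

\bibitem{VV}
S.~Vaes \& L.~Vainerman: On low-dimensional locally compact quantum groups. In
\emph{Locally compact quantum groups and groupoids}, de Gruyter 2003, pp.~127--187.

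\bibitem{gen}
S.L.~Woronowicz: $\mathrm{C}^*$-algebras generated by unbounded elements.
\emph{Rev.~Math.~Phys.} \textbf{7} (1995), 481--521.

\end{thebibliography}
\end{document}
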